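# Unquenched chiral random matrices at finite temperature: non-Gaussian universality and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Würfel showed that, below the chiral transition, the Gaussian chiral ensemble with temperature and dynamical quarks has the zero-temperature microscopic spectrum. We extend this to complex i.i.d. entries with finite moments. We also determine the spectrum throughout the critical window, for any number of flavours and any topology, and prove that it is universal too. For Gaussian entries we obtain an error bound of optimal order with no regularity assumption on the temperature matrix, and we classify all limits on the natural scale.

## 1. Introduction and results

### 1.1 The model

Fix integers $\nu\ge0$ (topology) and $F\ge0$ (flavours), and put $n=N+\nu$. The temperature is modelled by a deterministic complex $N\times n$ matrix $A$. Let $a_1,\dots,a_N\ge0$ be the eigenvalues of $AA^*$. Let $X$ be $N\times n$ with i.i.d. entries distributed as $N^{-1/2}\chi$, where
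$$\mathbb E\chi=\mathbb E\chi^2=0,\qquad \mathbb E|\chi|^2=1,\qquad \mathbb E|\chi|^p\le C_p\ \text{ for all }p.\tag{1}$$
Let $\lambda_1,\dots,\lambda_N$ be the singular values of $Y=A+X$. The Dirac operator and the fermion determinant are
$$H(Y)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad D=\prod_{f=1}^F d_{m_f}(Y),\qquad d_m(Y)=\det(YY^*+m^2),$$
with masses $m_f\ge0$. The *unquenched law* is $D\,d\mathbb P/\mathbb ED$.

Put $h(t)=N^{-1}\sum_r(a_r+t)^{-1}$ and $t_c=h(0)\in(0,\infty]$. Chiral symmetry is broken when $t_c>1$. The condensate $\Xi>0$ is then defined by $h(\Xi)=1$.

### 1.2 Previous results

**With quarks.** The best result I know is that of Akemann and Würfel [1]. For Gaussian $\chi$ in the broken phase, they show by a saddle-point analysis that the points $N^2\Xi\lambda_r^2$ have the zero-temperature limit found in [2]. This extends the work in [3]. They give no estimate uniform in $A$, and they leave the critical case open.

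**Without quarks.** For $F=0$ more is known.

- In the Gaussian model, the critical density was found in [4]. The critical *hard-edge Pearcey* kernel was found in [5, 6, 7], for $AA^*$ scalar up to finite rank. The averaged resolvent for general $A$ is studied in [8].
- Non-Gaussian hard-edge universality is proved in various settings in [9, 10, 11]. Resolvent comparisons at criticality appear in [12, 13].

**Moments of determinants.** For i.i.d. matrices and $|z|<1$, asymptotics of moments of $|\det(X-z)|$ are due to Afanasiev [14] and to Cipolloni and Landon [15].

The results for $F=0$ do not directly give results for $F>0$, because $D/\mathbb ED$ is an unbounded weight that depends on the whole spectrum. To my knowledge, the unquenched correlation functions were known neither for non-Gaussian independent entries nor at criticality.

### 1.3 A scale and a family of kernels

We replace $\Xi$ by a scale that exists for every $A$. Define $\theta\in(1/N,\,1+1/N]$ and related quantities by
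$$h(\theta)+\frac1{N\theta}=1,\qquad \beta_r=\frac{\theta}{a_r+\theta},\qquad g=\sum_r\beta_r^2 .\tag{2}$$
Thus $N\theta=1+\sum_r\beta_r$. The microscopic variables are
$$x_r=N^2\theta\lambda_r^2,\qquad \mu_f=N^2\theta m_f^2 .$$

Let $\Omega$ be the set of pairs $\omega=(g,\beta)$ with $1\ge\beta_1\ge\beta_2\ge\dots\ge0$ and $\gamma:=g-\sum\beta_r^2\ge0$. Give it the topology of coordinatewise convergence. Let $\overline\Omega=\Omega\cup\{\infty\}$, where $\omega\to\infty$ means $g\to\infty$. This space is compact. After ordering the $\beta_r$ and padding with zeros, (2) defines a point $\omega(A)\in\Omega$.

For $\omega\in\Omega$ define the Laguerre–Pólya function
$$\mathcal E_\omega(1+z)=e^{-z-\gamma z^2/2}\prod_r(1+\beta_rz)e^{-\beta_rz}.$$
If $U(t)=e^{-Nt}\prod_r(a_r+t)$, then $\mathcal E_{\omega(A)}(\tau)=U(\theta\tau)/U(\theta)$.

Let $\phi(z)=\sum_{j\ge0}z^j/(j!(j+\nu)!)$, so that $\phi(-z)=z^{-\nu/2}J_\nu(2\sqrt z)$. Let $\Gamma$ be the wedge $1+e^{\pm2\pi\mathrm i/3}[0,\infty)$, oriented upwards. Set
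$$k_\infty(x,y)=\int_0^1\tau^\nu\phi(-x\tau)\phi(-y\tau)\,d\tau,\qquad B_i^\infty(x)=\partial_\tau^{i-1}\phi(-x\tau)\big|_{\tau=1}.$$
For $\omega\in\Omega$ set
$$k_\omega(x,y)=k_\infty(x,y)+\int_0^\infty d\tau\int_\Gamma\frac{du}{2\pi\mathrm i}\,\frac{\tau^\nu\phi(-x\tau)\phi(-yu)}{\tau-u}\,\frac{\mathcal E_\omega(\tau)}{\mathcal E_\omega(u)},\tag{3}$$
$$B_i^\omega(x)=\int_0^\infty\tau^{\nu+i-1}\phi(-x\tau)\,\mathcal E_\omega(\tau)\,d\tau .$$
Finally, for $\omega\in\overline\Omega$, with $i$ and $f$ running from $1$ to $F$, set
$$K_\omega^\mu(x,y)=\frac{y^\nu}{\det[B_i^\omega(-\mu_f)]}\,\det\begin{pmatrix}k_\omega(x,y)&k_\omega(-\mu_f,y)\\ B_i^\omega(x)&B_i^\omega(-\mu_f)\end{pmatrix}.\tag{4}$$
Coinciding masses are understood by continuity. The kernel $K_\infty^\mu$ is the zero-temperature massive Bessel kernel of [1, 2], whose eigenvalue and mass variables are $2\sqrt x$ and $2\sqrt{\mu_f}$.

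### 1.4 Results

Fix $L\ge1$ and assume $\mu_f\in[0,L]$. Massless quarks are allowed.

**Theorem 1 (Gaussian entries, arbitrary $A$).** *Let $\chi$ be Gaussian.*

*(a) For all $N$ and $A$, the unquenched process $(x_r)$ is determinantal with kernel $K^\mu_{\omega(A)}$.*

*(b) $K^\mu_\omega(x,y)$ is jointly continuous in $\omega\in\overline\Omega$ and $x,y,\mu_f\ge0$. For $x,y\le L$,*
$$|K_\omega^\mu(x,y)-K_\infty^\mu(x,y)|\le C(\nu,F,L)/g .$$

*(c) If $t_c>1$, then $g\ge N\Xi^2$ and $(1-1/g)\theta\le\Xi<\theta$. Hence, if $N\Xi^2\ge2$ and eigenvalues and masses are scaled with $\Xi$ as in [1], each correlation function is within $O(1/(N\Xi^2))$ of its zero-temperature limit. This bound is uniform on compact sets and in $A$.*

*(d) For fixed $\mu$, the possible limits of $K^\mu_{\omega(A_N)}$ as $N\to\infty$ are exactly the kernels $K^\mu_\omega$ with $\omega\in\overline\Omega$.*

The order of the error in (c) cannot be improved in general. Take $A=0$ and $F=0$, so that $\Xi=1$. The Laguerre density divided by $x^\nu$ equals $\binom{N+\nu}{\nu+1}/(\nu!N^{\nu+1})$ at $x=0$. For $\nu\ge1$ this has a nonzero $1/N$ correction.

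The main result removes the Gaussian assumption.

**Theorem 2 (universality).** *Let $\chi$ satisfy (1). Suppose that, for constants $c_0,C_0>0$,*
$$\|A\|\le C_0,\qquad \theta\ge c_0N^{-1/2},\qquad \theta+\min_ra_r\ge c_0.\tag{H}$$
*Let $\rho_k$ be the $k$-th correlation measure of the unquenched process $(x_r)$. Then for every $k$ and every $f\in C_c([0,\infty)^k)$,*
$$\int f\,d\rho_k-\int f(x)\det\big[K^\mu_{(g,0)}(x_i,x_j)\big]_{i,j=1}^k\,dx\longrightarrow0\qquad(N\to\infty),$$
*uniformly in $A$ and $\mu$.*

So $A$ enters only through the scale $\theta$ and the number $g$, and the law of $\chi$ does not enter.

**Corollary 3.** *Assume (1) and $\|A\|\le C_0$, and fix $\mu$.*

*(i) If $\Xi\ge c>0$, the limiting kernel is $K^\mu_\infty$. Here $A$ may be singular.*

*Now assume instead that $\min a_r\ge c>0$. Put $h_2=N^{-1}\sum a_r^{-2}$ and $\alpha_N=(N/h_2)^{1/2}(t_c-1)$.*

*(ii) If $\alpha_N\to+\infty$, however slowly, the limiting kernel is still $K^\mu_\infty$.*

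*(iii) If $\alpha_N\to\alpha\in\mathbb R$, the limiting kernel is $K^\mu_{(\gamma,0)}$, where $\gamma^{1/2}-\gamma^{-1/2}=\alpha$. In the variables $N^{3/2}h_2^{-1/2}\lambda_r^2$ and $N^{3/2}h_2^{-1/2}m_f^2$, it is given by (4) with*
$$k(x,y)=\int_0^\infty dt\int_{-1+\mathrm i\mathbb R}\frac{du}{2\pi\mathrm i}\,t^\nu\phi(-xt)\phi(-yu)\frac{e^{(u^2-t^2)/2+\alpha(t-u)}}{t-u},$$
$$B_i(x)=\int_0^\infty t^{\nu+i-1}\phi(-xt)\,e^{-t^2/2+\alpha t}\,dt .$$

*(iv) The process in (iii) is not a dilation of a zero-temperature process with any masses. So the condition in (ii) is sharp.*

The proof of Theorem 2 follows the known strategy of adding a Gaussian component and removing it by comparison [9, 16]. The additional ingredient is Lemma 4, which shows that $D/\mathbb ED$ is polynomially bounded in $L^2$. It lets us use quenched high-probability estimates under the unquenched law. Besides classical facts, we quote two inputs: the Gaussian joint density in §2.3 and a local law in §4.

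## 2. The Gaussian model

### 2.1 Elementary bounds

For $\sigma\ge-1$ and $z=re^{\pm2\pi\mathrm i/3}$,
$$0\le\mathcal E_\omega(1+\sigma)\le \exp\Big(-\sigma-\frac{g\sigma^2}{2(1+|\sigma|)}\Big),\qquad \frac1{|\mathcal E_\omega(1+z)|}\le \exp\Big(-\frac r2-\frac{gr^2}{4(1+r)}\Big).\tag{5}$$
Both bounds follow factor by factor, since all $\beta$'s are at most $1$. For the first, use $t-\log(1+t)\ge t^2/(2+2|t|)$. For the second, use
$$\frac d{dr}\big(\log|1+z|-\operatorname{Re}z\big)=\frac{r(1+r)}{2(1-r+r^2)}\ge\frac r{2(1+r)}.$$
Taylor's formula also gives
$$\mathcal E_\omega(1+z)=e^{-z-gz^2/2+O(g|z|^3)}\ \ (|z|\le\tfrac12),\qquad \mathcal E_\omega(1+\sigma)\ge e^{-\sigma-g\sigma^2/2}\ \ (\sigma\ge0).\tag{6}$$

The map $\omega\mapsto\mathcal E_\omega$ is continuous for locally uniform convergence. To see this, write
$$\mathcal E_\omega(1+z)=e^{-z-gz^2/2}\prod_r(1+\beta_rz)e^{-\beta_rz+\beta_r^2z^2/2}$$
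and note that $\sum_{r>R}\beta_r^3\le g^{3/2}R^{-1/2}$.

The function $\phi$ and its derivatives are bounded by $e^{2\sqrt{|z|}}$. Let $\Delta$ denote the Vandermonde determinant, and consider the entire function
$$\Phi(\mu,\tau)=\frac{\det[\phi(\mu_f\tau_i)]_{i,f=1}^F}{\Delta(\mu)\Delta(\tau)} .$$
By Cauchy–Binet, $\Phi$ is a positive combination of the products $s_\lambda(\mu)s_\lambda(\tau)$ of Schur polynomials. Hence $\Phi(\mu,\tau)\ge\Phi(0,0)>0$ for $\mu,\tau\ge0$. Writing $\Phi$ as a determinant of divided differences gives $|\Phi|\le C\exp(C\sum\sqrt{\tau_i})$ for $\tau\ge0$ and bounded complex $\mu$.

Let $Z_\omega(\mu)$ be the average of $\Phi(\mu,\tau)$ under the probability density on $(0,\infty)^F$ proportional to $\Delta(\tau)^2\prod_i\tau_i^\nu\mathcal E_\omega(\tau_i)$. Let $Z_\infty(\mu)=\Phi(\mu,(1,\dots,1))$. Andréief's identity (or confluence, when $\omega=\infty$) gives
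$$\det[B_i^\omega(-\mu_f)]=c_\omega\Delta(\mu)Z_\omega(\mu),\quad c_\omega\ne0;\qquad Z_\omega(\mu)\ge\Phi(0,0)\ \text{ for }\mu\ge0.\tag{7}$$

### 2.2 Proof of Theorem 1(b)

In (3) put $\tau=1+\sigma$, $u=1+z$ and $\varrho=|\sigma|+|z|$. Then $|\sigma-z|\ge\varrho/2$, so the singularity is integrable. By (5) and dominated convergence, the entire functions $k_\omega$ and $Z_\omega$ depend continuously on $\omega\in\Omega$. We claim that for $g\ge1$, uniformly on complex compact sets,
$$k_\omega-k_\infty=O(1/g),\qquad Z_\omega-Z_\infty=O(1/g).\tag{8}$$

By (5), the region $\varrho\ge1/2$ contributes $O(e^{-cg})$ to the double integral in (3). For $\varrho\le1/2$, (5) and (6) show that the integrand equals
$$\phi(-x)\phi(-y)\frac{e^{g(z^2-\sigma^2)/2}}{\sigma-z}+O\big((1+g\varrho^2)e^{-cg\varrho^2}\big).$$
The error integrates to $O(1/g)$. Extend the main term to $\mathbb R\times(\Gamma-1)$, at cost $O(e^{-cg})$. For each $\sigma\ne0$, rotate the $z$-contour to $\mathrm i\mathbb R$. The resulting $z$-integral is odd in $\sigma$, so the main term integrates to zero.

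Next write
$$Z_\omega(\mu)-Z_\infty(\mu)=\frac{\int[\Phi(\mu,1+\sigma)-\Phi(\mu,1)]\,\Delta(\sigma)^2\prod_i(1+\sigma_i)^\nu\mathcal E_\omega(1+\sigma_i)\,d\sigma}{\int\Delta(\sigma)^2\prod_i(1+\sigma_i)^\nu\mathcal E_\omega(1+\sigma_i)\,d\sigma}.$$
The denominator is at least $cg^{-F^2/2}$ by (6). In the numerator, the region $|\sigma|\ge1/2$ contributes $O(e^{-cg})$. Elsewhere the integrand is
$$\Delta(\sigma)^2\Big[\sigma\cdot\nabla_\tau\Phi(\mu,1)\,e^{-g|\sigma|^2/2}+O\big((|\sigma|^2+g|\sigma|^4)e^{-cg|\sigma|^2}\big)\Big].$$
The first term is odd, and the second integrates to $O(g^{-F^2/2-1})$. This proves (8).

Let $\mu^{(f)}$ be $\mu$ with $\mu_f$ replaced by $-x$. By (4), (7) and Cramer's rule,
$$\Delta(\mu)Z_\omega(\mu)\frac{K_\omega^\mu(x,y)}{y^\nu}=\Delta(\mu)Z_\omega(\mu)k_\omega(x,y)-\sum_f\Delta(\mu^{(f)})Z_\omega(\mu^{(f)})k_\omega(-\mu_f,y).$$
The right side is entire and antisymmetric in $\mu$, hence divisible by $\Delta(\mu)$. By the maximum principle, this division preserves locally uniform estimates. Together with (7) and (8), this proves the continuity and the bound for $g\ge1$. For $g\le1$ the bound follows from compactness. ∎

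### 2.3 Proof of Theorem 1(a)

By continuity we may assume that the $a_r$ are positive and distinct, and that the $\mu_f$ are distinct. Put $\vartheta=N\theta$ and $b_r=a_r/\theta$. By [1, §2.1], the unquenched density of $(x_j)$ is proportional to
$$\prod_{j,f}(x_j+\mu_f)\,\Delta(x)\det[p_r(x_j)],\qquad p_r(x)=x^\nu e^{-x/\vartheta-\vartheta b_r}\phi(b_rx).$$

For a polynomial $q$ define
$$\mathcal Tq(x)=e^{x/\vartheta}\int_0^\infty\tau^\nu e^{-\vartheta\tau}\phi(-x\tau)q(\tau)\,d\tau .$$
The integral representation of the Laguerre polynomials gives $\mathcal T\tau^j=\vartheta^{-\nu-j-1}j!\,L_j^\nu(x/\vartheta)$. So $\mathcal T$ preserves degrees. Their orthogonality and the generating function $e^{-a}\phi(ay)=\sum_j(-a)^jL^\nu_j(y)/(j+\nu)!$ give
$$\int_0^\infty p_r(x)\,\mathcal Tq(x)\,dx=q(-b_r).\tag{9}$$

Let $P(\tau)=\prod_r(\tau+b_r)$ and $P_r(\tau)=P(\tau)/((\tau+b_r)P'(-b_r))$. Write $\omega=\omega(A)$, and note that $\mathcal E_\omega(\tau)$ is proportional to $e^{-\vartheta\tau}P(\tau)$. Close $\Gamma$ to the left in (3). The pole $u=\tau$ is enclosed exactly when $\tau<1$, and its contribution cancels $k_\infty$. The poles $u=-b_r$ give
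$$e^{(x-y)/\vartheta}y^\nu k_\omega(x,y)=\sum_r\mathcal TP_r(x)\,p_r(y).$$

The polynomial $\mathcal T(\tau^{i-1}P)$ is a nonzero multiple of $e^{x/\vartheta}B_i^\omega(x)$. By (7) there are unique constants $c_{ri}$ such that
$$q_r=\mathcal TP_r-\sum_{i=1}^Fc_{ri}\,\mathcal T(\tau^{i-1}P)$$
vanishes at every $-\mu_f$. By (9), $\int q_rp_{r'}=\delta_{rr'}$. So the $q_r$ form a basis of the polynomials of degree less than $N+F$ that are divisible by $\prod_f(x+\mu_f)$.

The density is therefore proportional to $\det[q_r(x_j)]\det[p_r(x_j)]$. This is a biorthogonal ensemble, with kernel
$$\sum_rq_r(x)p_r(y)=e^{(x-y)/\vartheta}K^\mu_\omega(x,y).$$
The exponential factor cancels in determinants. ∎

We also need the partition function. Note that
$$\Delta(\mu)\Delta(x)\prod_{j,f}(x_j+\mu_f)=\pm\Delta(x_1,\dots,x_N,-\mu_1,\dots,-\mu_F).$$
Write the last determinant in the basis $\mathcal TP_r$, $\mathcal T(\tau^{i-1}P)$, and integrate against $\det[p_r(x_j)]$. By (9) the result is block triangular, and (7) gives
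$$\mathbb ED/\mathbb E\,d_0^F=e^{-N\sum m_f^2}\,Z_\omega(\mu)/Z_\omega(0).$$
From now on put
$$\eta_0=\frac1{N\sqrt\theta},\qquad m_*=\sqrt L\,\eta_0,\qquad D_*=d_{m_*}^F\ge D .$$
By (7) and the compactness of $\overline\Omega$, for Gaussian entries and every $A$,
$$\mathbb ED_*\le C(\nu,F,L)\,\mathbb ED.\tag{10}$$

### 2.4 Proof of Theorem 1(c) and (d)

Since $h(\theta)<1$, we have $\Xi<\theta$. The function $th(t)$ is nondecreasing, so $\sum\beta_r=N\theta h(\theta)\ge N\Xi$. Cauchy–Schwarz gives $g\ge N\Xi^2$.

The lower bound on $\Xi$ is trivial if $g\le1$. If $g>1$, convexity and $h'(\theta)=-g/(N\theta^2)$ give $h(\theta-\theta/g)\ge1$, so $\Xi\ge\theta(1-1/g)$. The rest of (c) follows from (a), (b) and the smoothness of $K^\mu_\infty(x,y)$ in $x,y,\mu$.

By compactness and (b), every limit in (d) is some $K^\mu_\omega$. Conversely, every vector in $(0,1]^N$ occurs as $(\beta_r)$: take $\theta=(1+\sum\beta_r)/N$ and $a_r=\theta(\beta_r^{-1}-1)$. To approach a given $\omega\in\Omega$, take the entries $\max(\beta_r,1/N)$ for $r\le N/2$, and $\max(\sqrt{2\gamma/N},1/N)$ for the other $r$. To approach $\infty$, take $A=0$. ∎

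## 3. The fermion weight is polynomially bounded

From now on (H) holds and $N$ is large. In particular $g\asymp N\theta^2$.

**Lemma 4.** *Let the entries of $\sqrt NX$ be independent and satisfy (1). Suppose that all but at most one of them have the same law. Then*
$$\mathbb ED\ge N^{-C}U(\theta)^F,\qquad \mathbb ED_*^2\le N^CU(\theta)^{2F}.$$

The proof uses Grassmann integration, as in [14].

*Proof.* **Step 1: a representation.** Fix $k\ge1$. For a $k\times k$ matrix $Q$ let
$$\mathcal M(Y,Q)=\begin{pmatrix}Q\otimes I_N&I_k\otimes Y\\-I_k\otimes Y^*&Q^*\otimes I_n\end{pmatrix}.$$
Let $\Psi$ consist of Grassmann variables $\psi_{li}$ and $\zeta_{lj}$, where $l\le k$, $i\le N$ and $j\le n$. As a Berezin integral,
$$m^{\nu k}d_m(Y)^k=\det\mathcal M(Y,mI)=\int e^{\bar\Psi\mathcal M(Y,mI)\Psi}.$$
The random part of the exponent is $\sum_{ij}(X_{ij}u_{ij}+\bar X_{ij}u'_{ij})$, where
$$u_{ij}=\sum_l\bar\psi_{li}\zeta_{lj},\qquad u'_{ij}=-\sum_l\bar\zeta_{lj}\psi_{li}.$$
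These elements commute, and their $(k+1)$-st powers vanish. So the exponential of the random part has expectation
$$\exp\Big(\frac1N\sum_{ij}u_{ij}u'_{ij}+V\Big),\qquad V=\sum_{ij}\ \sum_{p+q\ge3,\ p,q\le k}\frac{\kappa_{ij}^{pq}}{p!\,q!}\,u_{ij}^p\,(u'_{ij})^q .$$
Here $\kappa^{pq}_{ij}=O(N^{-(p+q)/2})$ are the joint cumulants of $X_{ij}$ and $\bar X_{ij}$.

We have $\sum_{ij}u_{ij}u'_{ij}=\sum_{l,l'}(\bar\psi_l\cdot\psi_{l'})(\bar\zeta_{l'}\cdot\zeta_l)$. Let $R$ be a $k\times k$ matrix of independent centred complex Gaussians of variance $1/N$. The Hubbard–Stratonovich identity gives
$$m^{\nu k}\,\mathbb E\,d_m^k=\mathbb E_R\int e^{\bar\Psi\mathcal M(A,Q)\Psi}\,e^V,\qquad Q=mI+R.\tag{11}$$

**Step 2: the lower bound.** For $k=1$ we have $V=0$, and the right side of (11) is $\mathbb E_R\,\bar Q^\nu\prod_r(a_r+|Q|^2)$. Comparing coefficients of $m^\nu$ gives
$$\mathbb E\,d_0=\frac{N^{\nu+1}}{\nu!}\int_0^\infty t^\nu U(t)\,dt\ge cN^{-1/2}U(\theta).$$
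The inequality uses (6), $g\le N$ and $N\theta>1$. Finally $\mathbb ED\ge\mathbb E\,d_0^F\ge(\mathbb E\,d_0)^F$.

**Step 3: the non-Gaussian factor.** Fix a constant $\delta>0$, to be chosen in Step 4. For an element $\sum c_{IJ}\bar\Psi_I\Psi_J$ with $|I|=|J|$ in each monomial, define its norm as $\sum|c_{IJ}|\delta^{-|I|}$. This norm is submultiplicative.

Write $V=V_3+V'$. Here $V_3$ is the third-order part, computed as if all entries had the common law. Then $\|V'\|\le CN^2N^{-2}+CN^{-3/2}\le C$.

The cumulants in $V_3$ do not depend on $(i,j)$. So $V_3$ is a sum of $O_k(1)$ commuting terms of the form
$$c\Big(\sum_i\pi_i\Big)\Big(\sum_j\pi_j'\Big),\qquad c=O(N^{-3/2}),$$
where $\pi_i$ is a cubic monomial in the variables of row $i$, and $\pi'_j$ is a cubic monomial in those of column $j$. Both sums are odd, so each such term has square zero. Its exponential therefore has norm at most $1+CN^{1/2}$. Hence $\|e^V\|\le N^C$.

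Up to sign, $\int e^{\bar\Psi\mathcal M\Psi}\bar\Psi_I\Psi_J$ is a minor of $\mathcal M$ with $|I|$ rows and columns deleted. A minor is bounded by the product of the corresponding number of largest singular values. So this integral is at most $\delta^{-|I|}\prod\max(\sigma,\delta)$ in modulus, where the product runs over all singular values $\sigma$ of $\mathcal M$.

For $\mathcal M=\mathcal M(A,Q)$, the matrix $\mathcal M\mathcal M^*$ is block diagonal, with blocks $QQ^*\otimes I+I\otimes AA^*$ and $Q^*Q\otimes I+I\otimes A^*A$. If $q_1,\dots,q_k$ are the singular values of $Q$, then (11) gives
$$m^{\nu k}\,\mathbb E\,d_m^k\le N^C\,\mathbb E_R\prod_{l=1}^k\Big[\max(q_l,\delta)^\nu\prod_r\max(a_r+q_l^2,\delta^2)\Big].\tag{12}$$

**Step 4: integration over $Q$.** We choose $\delta$ so that
$$e^{-Nt}\prod_r\max(a_r+t,\delta^2)\le e^{1-t/\theta}U(\theta)\qquad(t\ge0).\tag{13}$$
Take $\delta^2\le c_0/4$. If $t\ge\delta^2$ or $\min a_r\ge c_0/2$, the left side equals $U(t)$, and (13) follows from (5).

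Otherwise $t<\delta^2$ and, by (H), $\theta\ge c_0/2$. Then $g\ge c_1N$ with $c_1=c_1(c_0,C_0)>0$. By (5), the left side of (13) is at most
$$e^{N\delta^2}U(\delta^2)\le e^{N\delta^2+1-g/12}\,U(\theta).$$
If also $\delta^2\le c_1/24$, this is at most $U(\theta)$. Since $t<\theta$, (13) follows.

Now take $m=m_*$. The density of $Q$ is at most $N^{k^2}\prod_l\exp(-Nq_l^2+2q_l\sqrt{L/\theta})$. Since $\theta\le2$,
$$-q^2/\theta+2q\sqrt{L/\theta}\le2L-q^2/4 .$$
So (12) and (13) give $m_*^{\nu k}\,\mathbb E\,d_{m_*}^k\le N^CU(\theta)^k$. Take $k=2F$ and use $m_*\ge1/(2N)$. (The case $F=0$ is trivial.) ∎

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-K})$ for every $K$. By Lemma 4 and Cauchy–Schwarz, the complement $\mathcal B$ of such an event satisfies
$$\mathbb E[D_*1_{\mathcal B}]=O(N^{-K})\,\mathbb E'D\qquad\text{for every }K.\tag{14}$$
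Here $\mathbb E$ and $\mathbb E'$ may refer to any two ensembles covered by Lemma 4 with the same $A$.

## 4. Resolvent estimates

All probabilities in this section are quenched. Write $G(z)=(H(Y)-z)^{-1}$.

**Local law.** *Let $\tilde A$ be a deterministic $n\times n$ matrix with $\|\tilde A\|\le C$. Let $\tilde X$ be $n\times n$ with i.i.d. entries distributed as $n^{-1/2}\chi$, where $\chi$ satisfies (1). For $\eta>0$ let $w=\eta+v$ be the positive solution of*
$$w=\eta+\tfrac1n\operatorname{Tr}\big[w(\tilde A\tilde A^*+w^2)^{-1}\big],$$
*and put $M=(H(\tilde A)-\mathrm iw)^{-1}$. Assume that $v|_{\eta=0+}\ge c$ or that $\|\tilde A^{-1}\|\le C$. Fix $\epsilon,\epsilon'>0$. If $\eta\le1$ and $n\eta v\ge n^\epsilon$, then w.o.p.*
$$\max_{p,p'}\Big|\big[(H(\tilde A+\tilde X)-\mathrm i\eta)^{-1}-M\big]_{pp'}\Big|\le n^{\epsilon'}\sqrt{\frac v{n\eta}}.$$
*The estimate depends on the law of $\chi$ only through the constants $C_p$.*

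The first case is [17, Theorem 2.6]. The second is [13, Theorem 3.3]; for scalar $\tilde A$ see also [18, Theorem 5.2]. We need the second case only when $\theta\to0$. In both cases we use only that the error is $o(w)$.

### 4.1 Applying the local law

Complete $A$ to an $n\times n$ matrix $\tilde A$ by adding $\nu$ orthonormal rows orthogonal to the rows of $A$. Complete $X$ by $\nu$ independent rows. Let $T$ be the set of added rows. After a rescaling, the local law covers entries of variance $(1-s)/N$ with $s=o(1)$. Then $t=w^2$ is the zero of the increasing function
$$\Theta(t)=1-(1-s)\tilde h(t)-\frac\eta{\sqrt t},\qquad \tilde h(t)=h(t)+\frac\nu{N(1+t)} .$$
We have $w\le2$ for $\eta\le1$, because $w\le\eta+2/w$. By (2),
$$\Theta(t)=h(\theta)-h(t)+\frac1{N\theta}-\frac\nu{N(1+t)}+s\tilde h(t)-\frac\eta{\sqrt t}.\tag{15}$$
By (H), we have $-h'\asymp1$ and $\tilde h\le C$ on $[\theta/2,4]$.

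One of the two hypotheses of the local law always holds. If $\min a_r\ge c_0/2$, then $\|\tilde A^{-1}\|\le C$. Otherwise $\theta\ge c_0/2$, and (15) gives $w^2=\theta+o(1)$ at $\eta=0+$.

For a row $i$ and a column $j$, put $\bar\jmath=N+j$ and
$$\Lambda_{ij}(Y,z)=|G_{i\bar\jmath}(z)|+|G_{\bar\jmath i}(z)|+|G_{ii}(z)G_{\bar\jmath\bar\jmath}(z)|^{1/2}.$$
For real $\lambda$ and nonreal $z$ with $|z|\le K\eta$,
$$\Big|\frac1{\lambda-z}-\frac1{\lambda-\mathrm i\eta}\Big|\le \frac{C_K\,\eta}{|\operatorname{Im}z|}\cdot\frac{\eta}{\lambda^2+\eta^2}.$$
The spectral theorem and Cauchy–Schwarz therefore give
$$\Lambda_{ij}(Y,z)\le \frac{C_K\,\eta}{|\operatorname{Im}z|}\,\Lambda_{ij}(Y,\mathrm i\eta).\tag{16}$$

**Lemma 5.** *Fix a small $\epsilon>0$. There are deterministic numbers $\ell_{ij}\le C$ with $\sum_{ij}\ell_{ij}^3\le C(N^2\theta^{3/2}+N)$ such that, w.o.p., for all $i,j$,*
$$\Lambda_{ij}(Y,\mathrm im_*)\le CN^{3\epsilon/2}\ell_{ij},\qquad\#\{r:\lambda_r\le N^\epsilon\eta_0\}\le CN^{3\epsilon/2}.$$

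*Proof.* Take $s=0$ and $\eta=N^\epsilon\eta_0$. By (15), $\Theta(\theta)<0$. If $N^\epsilon\theta\le4$, then
$$\Theta(N^\epsilon\theta)\ge cN^\epsilon\theta-\frac\nu N-\frac{N^{\epsilon/2}}{N\theta}>0,$$
because $1/(N\theta)\le C\theta$. Together with $w\le2$, this gives $\sqrt\theta\le w\le N^{\epsilon/2}\sqrt\theta$. Hence $\eta=o(w)$ and $N\eta w\ge N^\epsilon$. So the resolvent $\tilde G$ of the completed matrix at $\mathrm i\eta$ equals $M+o(w)$ entrywise, w.o.p.

By (H), $\|M\|\le C$. Each diagonal block of $M$ is $\mathrm i$ times a positive matrix with all eigenvalues of order $w$. In particular $\|(\tilde G_{TT})^{-1}\|\le C/w$.

Put $\kappa_j=\sum_{t\in T}|M_{t\bar\jmath}|$. Deleting the added rows gives
$$G_{pp'}=\tilde G_{pp'}-\tilde G_{pT}(\tilde G_{TT})^{-1}\tilde G_{Tp'}.$$
Consequently, at $\mathrm i\eta$,
$$|G_{ii}|\le Cw,\qquad |G_{i\bar\jmath}|=|G_{\bar\jmath i}|\le C(w+|M_{i\bar\jmath}|+\kappa_j),\qquad|G_{\bar\jmath\bar\jmath}|\le C(w+\kappa_j)^2/w.$$

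Set $\ell_{ij}=\sqrt\theta+|M_{i\bar\jmath}|+\kappa_j$. The bounds on $\ell_{ij}$ follow from $\|M\|\le C$. We have shown that $\Lambda_{ij}(Y,\mathrm i\eta)\le CN^{\epsilon/2}\ell_{ij}$, and (16) gives the first claim. The number of $\lambda_r\le\eta$ is at most $2\eta\sum_i|G_{ii}|\le CN\eta w$, which gives the second. ∎

### 4.2 Changing one entry

For real $f\in C_c^\infty(\mathbb R)$ put $\mathcal N_f(Y)=\sum_rf(x_r)$. Let $Y_\xi$ be $Y$ with $\xi\in\mathbb C$ added to entry $(i,j)$. Let $\nabla$ denote differentiation in $(\operatorname{Re}\xi,\operatorname{Im}\xi)$. The next lemma is deterministic.

**Lemma 6.** *Let $\Lambda=\Lambda_{ij}(Y,\mathrm im_*)$ and $|\xi|\le1/(2\Lambda)$. Then*
$$\Lambda_{ij}(Y_\xi,\mathrm im_*)\le6\Lambda,\qquad \tfrac14\le d_{m_*}(Y_\xi)/d_{m_*}(Y)\le\tfrac94 .$$
*Moreover, for $0\le m\le m_*$ and $1\le q\le5$,*
$$|\nabla^qd_m(Y_\xi)|\le C\Lambda^qd_{m_*}(Y),\qquad|\nabla^q\mathcal N_f(Y_\xi)|\le C_f\Lambda^q .$$

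*Proof.* Let $\mathsf g$ be the $2\times2$ block of $G(z)$ on $\{i,\bar\jmath\}$, and let $\mathsf v=\left(\begin{smallmatrix}0&\xi\\\bar\xi&0\end{smallmatrix}\right)$. The perturbation replaces $\mathsf g$ by $(1+\mathsf{gv})^{-1}\mathsf g$. It multiplies $\det(H-z)$ by $\det(1+\mathsf{gv})$.

For $\Sigma=\operatorname{diag}(t,1/t)$ with $t>0$ we have $\Sigma^{-1}\mathsf v\Sigma^{-1}=\mathsf v$. So we may replace $\mathsf g$ by $\Sigma\mathsf g\Sigma$, which does not change $\Lambda_{ij}$. Choose $t$ so that the two diagonal entries have equal modulus. Then $\|\mathsf g\|\le\Lambda_{ij}(Y,z)$. Conversely, $\Lambda_{ij}$ is always at most three times the norm of the block. Since $|\det(H-\mathrm im)|=m^\nu d_m$, the first two claims follow.

The function $d_m(Y_\xi)$ is a polynomial of degree at most two in $(\operatorname{Re}\xi,\operatorname{Im}\xi)$. On the disc $|\xi|\le1/(2\Lambda)$ it is bounded by $d_{m_*}(Y_\xi)\le\frac94d_{m_*}(Y)$. This gives the bounds on its derivatives.

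Let $\tilde f\in C_c^\infty(\mathbb C)$ be an almost analytic extension of $\lambda\mapsto f(\lambda^2)$ with $|\partial\bar\partial\tilde f(z)|\le C|\operatorname{Im}z|^5$. Then
$$2\mathcal N_f+\nu f(0)=\frac2\pi\int\partial\bar\partial\tilde f(z)\,\log|\det(H/\eta_0-z)|\,d^2z .$$
The $q$-th derivative of the logarithm in a unit direction $\mathsf v$ is $\pm(q-1)!\operatorname{Re}\operatorname{Tr}(\mathsf{gv})^q$, where $\mathsf g$ is evaluated at $Y_\xi$ and $\eta_0z$. By the rescaling above and (16), this is $O((\Lambda/|\operatorname{Im}z|)^q)$. Integrating over $z$ finishes the proof. ∎

## 5. Proof of Theorem 2

It suffices to argue along subsequences. So assume that $\mu$ converges and that $\omega(A)\to\omega_*\in\overline\Omega$. By (H), $\beta_r\le\theta/c_0$ and $g\asymp N\theta^2$. Thus $\max\beta_r\to0$ whenever $g$ stays bounded. In all cases, therefore, $(g,0)\to\omega_*$ as well.

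We may also assume that one of the following cases holds for all $N$.

- **Case 1:** $\theta\le N^{-2/5}$. Put $s=1$.
- **Case 2:** $\theta>N^{-2/5}$. Put $s=N^{-11/20}$. Here $\omega_*=\infty$.

Let $\mathcal O=\prod_{l=1}^k\mathcal N_{f_l}$. We show that $\mathbb E[D\mathcal O]/\mathbb ED$ tends to the value $\langle\mathcal O\rangle_*$ given by the limiting kernel. Joint moments of linear statistics determine the correlation measures by inclusion–exclusion, so this proves the theorem.

### 5.1 Inserting a Gaussian component

Let $\chi_0=\chi$ and $\chi_1=\sqrt{1-s}\,\chi+\sqrt s\,\chi_G$, where $\chi_G$ is an independent standard complex Gaussian. The moments of $\chi_0$ and $\chi_1$ agree up to order two. Those of orders three and four differ by $O(s)$.

Following [19], let $\mathbb E_u$ refer to i.i.d. entries with the mixture law $(1-u)\operatorname{Law}(\chi_0)+u\operatorname{Law}(\chi_1)$, for $0\le u\le1$. Let $Y^{ij}$ be $Y$ with $X_{ij}$ set to zero, and put $\mathcal F=D\mathcal O$. With $\chi_0,\chi_1$ independent of $Y^{ij}$,
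$$\frac d{du}\mathbb E_u\mathcal F=\sum_{ij}\mathbb E_u\Big[\mathcal F\big(Y^{ij}_{\chi_1/\sqrt N}\big)-\mathcal F\big(Y^{ij}_{\chi_0/\sqrt N}\big)\Big].\tag{17}$$

Let $\mathcal G_{ij}$ be the event that $\Lambda_{ij}(Y^{ij},\mathrm im_*)\le N^{2\epsilon}\ell_{ij}$ and that $Y^{ij}$ has at most $N^{2\epsilon}$ singular values below $N^\epsilon\eta_0$. It depends only on $Y^{ij}$. It holds w.o.p. by Lemmas 5 and 6 and rank-one interlacing, since $|X_{ij}|\le N^{-1/4}$ w.o.p.

We have $|\mathcal F|\le CN^kD_*$. By (14), we may restrict each of the two expectations in (17) to $\mathcal G_{ij}\cap\{|\chi_b|\le N^{1/4}\}$, where $b=0,1$ respectively. The cost is $O(N^{-K})\mathbb E_uD_*$.

On $\mathcal G_{ij}$, Lemma 6 and the Leibniz rule give
$$|\nabla^q\mathcal F(Y^{ij}_\xi)|\le N^{C\epsilon}\ell_{ij}^q\,D_*(Y^{ij})\qquad(0\le q\le5,\ |\xi|\le N^{-1/4}),$$
where $C$ does not depend on $\epsilon$. Lemma 6 and the independence of $X_{ij}$ and $Y^{ij}$ also give
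$$\mathbb E_u[D_*(Y^{ij})1_{\mathcal G_{ij}}]\le C\,\mathbb E_uD_*.$$

Expand $\mathcal F(Y^{ij}_\xi)$ to fourth order at $\xi=0$. By (1), the truncation changes the moments of $\chi_b$ only by $O(N^{-K})$. Up to this error, the terms of order at most two cancel. Using $\ell_{ij}\le C$ and Lemma 5, we get
$$\Big|\frac d{du}\mathbb E_u\mathcal F\Big|\le N^{C\epsilon}\sum_{ij}\big(sN^{-3/2}\ell_{ij}^3+N^{-5/2}\big)\mathbb E_uD_*\le N^{C\epsilon}\big(sN^{1/2}\theta^{3/2}+N^{-1/2}\big)\mathbb E_uD_* .$$
In both cases the last bracket is $O(N^{-1/20})$. (In Case 1 the gain comes from the smallness of the resolvent near criticality, as in [12].) For small $\epsilon$ the bound is therefore $N^{-1/30}\mathbb E_uD_*$.

This applies in particular to $\mathcal F=D_*$. Gronwall's inequality then gives $\mathbb E_uD_*\le2\mathbb E_1D_*$. Hence
$$\mathbb E_0[D\mathcal O]=\mathbb E_1[D\mathcal O]+o(\mathbb E_1D_*),\qquad \mathbb E_0D=\mathbb E_1D+o(\mathbb E_1D_*).$$
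It remains to prove
$$\mathbb E_1D_*\le C\,\mathbb E_1D,\qquad \mathbb E_1[D\mathcal O]/\mathbb E_1D\to\langle\mathcal O\rangle_* .\tag{18}$$
In Case 1 the ensemble $\mathbb E_1$ is Gaussian, and (18) follows from (10) and Theorem 1.

### 5.2 Proof of (18) in Case 2

Under $\mathbb E_1$ we can write $Y=B+\sqrt s\,W$. Here $B=A+\sqrt{1-s}\,X$, and $W$ is an independent Gaussian matrix with entries of variance $1/N$. Conditionally on $B$, the matrix $Y/\sqrt s$ is the Gaussian model with temperature matrix $A'=B/\sqrt s$. Let $\theta'$ and $g'$ be its parameters (2). We claim that for each fixed $\delta\in(0,1/2)$, w.o.p.,
$$\big|\sqrt{\theta'/(s\theta)}-1\big|\le\delta,\qquad g'\ge cN^{1/20}.\tag{19}$$

Let $e_r$ be the eigenvalues of $BB^*$, and put $\mathsf n(\eta)=\sum_r\eta^2/(e_r+\eta^2)$. Take $\eta=b\,s\sqrt\theta$ with $b>0$ fixed. Since $s+1/(N\theta)=o(\theta)$, formula (15) gives $w^2=(1+o(1))\theta$. Moreover $N\eta w\asymp Ns\theta\ge N^{1/20}$, so the local law applies. Deleting the $\nu$ added rows changes $\mathsf n$ by at most $\nu$, by interlacing. Thus, w.o.p.,
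$$\mathsf n(\eta)=(1+o(1))\,N\eta\sqrt\theta .\tag{20}$$

By (2), the number $\eta'=\sqrt{s\theta'}$ solves
$$\frac{1+\mathsf n(\eta')}{\eta'^2}=\frac Ns.$$
The left side is decreasing in $\eta'$. Applying (20) with $b=1\pm\delta$ proves the first part of (19).

Next take $\eta=s\sqrt\theta/2\le\eta'$. By (20),
$$g'\ge\sum_r\frac{\eta^4}{(e_r+\eta^2)^2}\ge\sum_r\frac{\eta^4}{(e_r+\eta^2)(e_r+4\eta^2)}=\frac13\Big(\mathsf n(\eta)-\frac14\mathsf n(2\eta)\Big)\ge cNs\theta .$$
This proves (19).

The microscopic points and masses of the conditional model are $x_r\theta'/(s\theta)$ and $\mu_f\theta'/(s\theta)$. Theorem 1 and (10) are uniform in the temperature matrix. So on the event (19),
$$\mathbb E[D_*\mid B]\le C\,\mathbb E[D\mid B],\qquad \mathbb E[D\mathcal O\mid B]=\big(\langle\mathcal O\rangle_*+O(\delta)+o(1)\big)\,\mathbb E[D\mid B].$$
The complement of (19) is negligible by (14). Average over $B$, let $N\to\infty$, and then let $\delta\to0$. This proves (18) and Theorem 2. ∎

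## 6. Proof of Corollary 3

**(i)** Since $\theta>\Xi$, condition (H) holds. Also $g\ge N\Xi^2\to\infty$. Apply Theorems 2 and 1(b).

**(ii) and (iii)** By (2),
$$t_c-1=h(0)-h(\theta)-\frac1{N\theta},\qquad h(0)-h(\theta)\asymp\theta .$$
So (H) holds whenever $\alpha_N$ is bounded below. If $\alpha_N\to\infty$, then $g\asymp N\theta^2\to\infty$, which proves (ii).

If $\alpha_N\to\alpha$, then $\theta\asymp N^{-1/2}$. Hence $h(0)-h(\theta)\sim h_2\theta$ and $g\sim Nh_2\theta^2$. It follows that $\alpha_N=g^{1/2}-g^{-1/2}+o(1)$, so $g\to\gamma$. Theorem 2 gives the kernel $K^\mu_{(\gamma,0)}$.

For the explicit form, move $\Gamma$ in (3) to a vertical line in the left half-plane. The pole $u=\tau$ cancels $k_\infty$. Then replace $(\tau,u)$ by $(t,u)/\sqrt\gamma$, and divide points and masses by $\sqrt\gamma$. The function $\mathcal E_{(\gamma,0)}(t/\sqrt\gamma)$ is proportional to $e^{-t^2/2+\alpha t}$, which gives the stated formulas.

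**(iv)** Write the kernel in (iii) as $y^\nu\kappa(x,y)$ with $\kappa$ entire. For fixed $y$, the explicit formulas give
$$\kappa(x,y)=\int_0^\infty t^\nu\phi(-xt)\,\psi(t)\,dt,$$
where $\psi$ is real analytic on $[0,\infty)$ and $|\psi(t)|\le Ce^{-t^2/4}$. In particular $\kappa(\cdot,y)$ has order at most $2/3$.

Suppose the one- and two-point functions were those of a dilated zero-temperature process. Choose $y>0$ with $\kappa(y,y)\ne0$. The nonzero entire function $x\mapsto\kappa(x,y)\kappa(y,x)$ then equals its Bessel counterpart, so it is $O(e^{C\sqrt{|x|}})$.

By Jensen's formula, $\kappa(\cdot,y)$ has $O(\sqrt R)$ zeros in $|x|\le R$. Its order is less than one, so Hadamard's factorisation gives $\kappa(x,y)=O(e^{C\sqrt{|x|}})$. Cauchy's estimate on the circle $|x|=j^2$ then gives
$$\Big|\int_0^\infty t^{\nu+j}\psi(t)\,dt\Big|\le C^{j+1}\qquad(j\ge0).$$
So the Fourier transform of $t^\nu\psi(t)1_{t>0}$ is entire of exponential type. By the Paley–Wiener theorem, $\psi$ has compact support. Being analytic, it vanishes identically. This contradicts $\kappa(y,y)\ne0$. ∎
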